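\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\sV}{\mathtt V}
\newcommand{\sW}{\mathtt W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mor}{\operatorname{Mor}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
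\renewcommand{\phi}{\varphi}

\begin{document}

\title{Half-sided translations of von Neumann algebras and\\
standard subspaces without positive energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cM$ be a von Neumann algebra on a separable Hilbert space and $\Omega$ a
cyclic and separating unit vector. A half-sided translation is a unitary
one-parameter group $U$ fixing $\Omega$ with $U_t\cM U_{-t}\subseteq\cM$ for
$t\geq0$. If its generator is positive and $\Omega$ spans the fixed space, then
$\cM$ is trivial or a factor of type III$_1$. We solve the existence problem
when the generator is unrestricted: translations with strict inclusions exist
if and only if $\cM$ is not finite. If $\cM$ is properly infinite, then, for
every $\Omega$, we can arrange that
\[ \bigcap_{t>0}U_t\cM U_{-t}=\C\1 \quad\mbox{ and }\quad JU_tJ=U_{-t},\]
where $J$ is the modular conjugation. Moreover, every Markov semigroup
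preserving the state of $\Omega$ is a limit of half-sided translations. Along
the way we show that any properly infinite algebra with a cyclic and separating
unit vector can be moved into any other by a unitary operator matching the two
vectors. The same results hold for standard subspaces with unbounded modular
operator. In particular, each of them lies on an outgoing monotone geodesic.
\end{abstract}

\tableofcontents

\section{Introduction}

By a {\it pointed algebra} we mean a pair $(\cM,\Omega)$, where $\cM$ is a von
Neumann algebra on a separable Hilbert space $\cH$ and $\Omega$ is a cyclic and
separating unit vector. A strongly continuous unitary one-parameter group
$(U_t)_{t\in\R}$ is a {\it half-sided translation} of $(\cM,\Omega)$ if
\begin{equation}\label{eq:hst}
U_t\Omega=\Omega\quad\mbox{ and }\quad U_t\cM U_{-t}\subseteq\cM
\quad\mbox{ for }\quad t\geq0.
\end{equation}
We impose no condition on the generator. We call $U$ {\it proper} if the
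inclusions are strict for $t>0$, and {\it outgoing} if the algebras
$U_t\cM U_{-t}$, $t\in\R$, intersect in $\C\1$ and generate $B(\cH)$.

These notions have spatial counterparts. Let $\sV\subseteq\cH$ be a
{\it standard subspace}, i.e., a closed real subspace with $\sV\cap i\sV=\{0\}$
and $\sV+i\sV$ dense. Here a half-sided translation is a unitary one-parameter
group with $U_t\sV\subseteq\sV$ for $t\geq0$. It is outgoing if the spaces
$U_t\sV$ have trivial intersection and dense union. In both settings we have a
modular operator $\Delta$ and a modular conjugation $J$, and we call $U$
{\it symmetric} if
\begin{equation}\label{eq:sym}
JU_tJ=U_{-t}\quad\mbox{ for }\quad t\in\R.
\end{equation}
The orbits $t\mapsto U_t\sV$ of symmetric half-sided translations are the
{\it monotone geodesics} in the space of standard subspaces
(\cite[Prop.~2.9]{Ne18}).

The basic examples are the lightlike translations of wedge algebras in Quantum
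Field Theory. Their generator is positive, and this case is very rigid.
Borchers' Theorem (\cite{Bo92}, \cite{Lo08}) yields \eqref{eq:sym} and
\begin{equation}\label{eq:borchers}
\Delta^{is}U_t\Delta^{-is}=U_{e^{-2\pi s}t}\quad\mbox{ for }\quad s,t\in\R.
\end{equation}
Hence $\Delta$ has Lebesgue spectrum on the orthogonal complement of the fixed
space of $U$. If this fixed space is $\C\Omega$ and $\cM\neq\C\1$, then $\cM$
is a factor of type III$_1$ (\cite{Dr75,Lo79,Wi93}). The converse passage, from
half-sided modular inclusions to positive energy translations, is due to
Wiesbrock and Araki--Zsid\'o (\cite{Wi93,AZ05}).

Much less is known without positivity. Such translations occur in thermal
states (\cite{BY99}), and Davidson studied their generators in \cite{Da96}. In
\cite{Ne18}, Neeb posed the problem of describing all monotone geodesics.
Schober found a normal form for outgoing ones in terms of Hankel operators,
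together with examples that are not of Borchers type (\cite{Sch26}). Recently,
Adamo, Neeb and Schober classified the possible spectral types of the group $U$
for outgoing translations of standard subspaces (\cite{ANS26}). In the theory
of $E_0$-semigroups, Arveson constructed pure semigroups on type I factors whose
absorbing state has a prescribed finite eigenvalue list (\cite{Ar97}). Such a
state is never faithful.

In this paper we start from the algebra and its vector, or from the standard
subspace, and ask whether it has a proper half-sided translation at all. To our
knowledge this was open for general pointed algebras, already for type I factors
with an arbitrary faithful state. The Translation Theorems~\ref{thm:transM} and
\ref{thm:transV} give the complete answer:
\begin{itemize}
\item $(\cM,\Omega)$ has a proper half-sided translation if and only if $\cM$
is not finite. If $\cM$ is properly infinite, then it has one which is
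symmetric and outgoing, and for which the state of $\Omega$ is absorbing.
\item $\sV$ has a proper half-sided translation if and only if $\Delta_\sV$ is
unbounded, and then it lies on an outgoing monotone geodesic.
\end{itemize}
So neither the type of an infinite factor nor the spectrum of its modular
operator is an obstruction. We do not classify the monotone geodesics, but we
show that there are very many of them. By Corollary~\ref{cor:approx}, every
Markov semigroup on a properly infinite algebra with a faithful normal invariant
state is a limit of half-sided translations of the same algebra. Every
KMS-symmetric one is a limit of symmetric translations.

The proofs rest on a statement about single inclusions. An inclusion
$\sV\subseteq\sW$ of standard subspaces forces $\Delta_\sW\leq\Delta_\sV$ in
the sense of forms (cf.\ \cite{Bo00}), and it can only be proper if both
operators are unbounded (\cite[Lemma~3.1]{CL25}). The Inclusion
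Theorem~\ref{thm:incl} shows that the unitary equivalence classes of the two
sides are not related in any other way. For algebras it says that any two
properly infinite pointed algebras $(\cN,\Xi)$ and $(\cM,\Omega)$ admit a
unitary operator $u$ with
\begin{equation}\label{eq:incl}
u\Xi=\Omega\quad\mbox{ and }\quad u\cN u^*\subseteq\cM.
\end{equation}
Two weaker facts were known. The Dixmier--Mar\'echal Theorem (\cite{DM71})
provides common cyclic and separating vectors, with no control on the states.
Kawahigashi, Ogata and St{\o}rmer constructed state preserving embeddings into
properly infinite algebras (\cite{KOS14}), with no cyclicity requirement.

To obtain \eqref{eq:incl}, we regard these unitaries as points of the convex
set of state preserving unital completely positive maps $\cN\to\cM$. In
Section~\ref{sec:2} we equip this set with a complete metric for which
composition is Lipschitz and the Accardi--Cecchini duality is isometric. In
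Section~\ref{sec:3} we show that a generic map is multiplicative. By duality, a
generic map also has cyclic range, hence is implemented by a unitary operator.
In Section~\ref{sec:4} we pass to one-parameter semigroups by averaging the
powers of such a unitary against Poisson distributions.

The category argument has classical models. These are Brown's approximation of
Markov operators by measure preserving transformations (\cite{Br66}) and the
theorems of Eisner and Ser\'eny on typical contractions and semigroups
(\cite{Ei10,ES09}). For standard subspaces, our existence result is also close
in spirit to the inverse spectral problem for Hankel operators (\cite{MPT95}),
which we do not use. Some open questions are collected in Section~\ref{sec:5}.

\subsection*{Notation}

\begin{itemize}
\item All Hilbert spaces are separable and nonzero. Scalar products are linear
in the second argument.
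\item For a standard subspace $\sV$, the Tomita operator is
$S_\sV=J_\sV\Delta_\sV^{1/2}$, so that $\sV$ is its fixed space. We use that
$J_\sV\Delta_\sV J_\sV=\Delta_\sV^{-1}$ and that $J_\sV\sV$ is the symplectic
complement $\sV'=\{\xi\colon\Im\la\xi,\sV\ra=0\}$ (\cite{Lo08}).
\item The states of the pointed algebras $(\cM,\Omega)$ and $(\cN,\Xi)$ are
$\phi=\la\Omega,\cdot\,\Omega\ra$ and $\psi=\la\Xi,\cdot\,\Xi\ra$. We write
$\cM'=J\cM J$ for the commutant and $\cM_*$ for the predual.
\item A {\it Markov map} $\Phi\colon(\cN,\Xi)\to(\cM,\Omega)$ is a unital
completely positive map with $\phi\circ\Phi=\psi$. It is automatically normal.
We do not require it to intertwine the modular groups.
\end{itemize}

\section{Morphisms of pointed algebras and standard subspaces}
\label{sec:2}

In this section we set up a language that covers both settings. In
Subsection~\ref{subsec:2.1} we define morphisms and their duals, and in
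Subsection~\ref{subsec:2.2} we introduce the metric that is used throughout.

\subsection{Morphisms and their duals}
\label{subsec:2.1}

\begin{defn}
An {\it object} $X$ is a standard subspace or a pointed algebra. Objects
occurring in the same statement are always of the same kind. We write $\cH_X$
for the Hilbert space of $X$ and $J_X$ for its modular conjugation.

(a) If $X=\sV$, then $B_X$ is the closed unit ball of $\sV$ and $E_X:=0$. We
call $X$ {\it infinite} if $\Delta_\sV$ is unbounded. A {\it morphism}
$\sV\to\sW$ is a complex linear contraction $C\colon\cH_\sV\to\cH_\sW$ with
$C\sV\subseteq\sW$.

(b) If $X=(\cM,\Omega)$, then
\[ B_X:=\{x\Omega\colon x=x^*\in\cM,\ \|x\|\leq1\},\]
and $E_X$ is the projection onto $\C\Omega$. We call $X$ {\it infinite} if
$\cM$ is properly infinite. The {\it morphisms} $(\cN,\Xi)\to(\cM,\Omega)$ are
the operators $C_\Phi$ defined by
\[ C_\Phi x\Xi=\Phi(x)\Omega\quad\mbox{ for }\quad x\in\cN,\]
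where $\Phi$ is a Markov map. They are contractions because
$\Phi(x)^*\Phi(x)\leq\Phi(x^*x)$.

We write $\Mor(X,Y)$ for the set of morphisms. For any bounded operator
$C\colon\cH_X\to\cH_Y$, we put
\[ C^\sharp:=J_XC^*J_Y.\]
\end{defn}

In both cases $B_X$ lies in the unit ball of $\cH_X$ and spans a dense
subspace. The map $\sharp$ is complex linear and involutive, and it reverses
products.

The following lemma is Stinespring's construction, combined with Arveson's
commutant lifting (\cite[Thm.~1.3.1]{Ar69}).

\begin{lem}\label{lem:stine}
Let $\Phi\colon(\cN,\Xi)\to(\cM,\Omega)$ be a Markov map, where $\cM$ acts on
$\cH$. Then there exist commuting normal unital representations $\pi$ of $\cN$
and $\rho$ of $\cM'$ on a separable Hilbert space $\cK$, and an isometry
$w\colon\cH\to\cK$, such that
\[ \Phi(x)=w^*\pi(x)w\quad\mbox{ and }\quad\rho(b)w=wb
\quad\mbox{ for }\quad x\in\cN,\ b\in\cM'.\]
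\end{lem}

\begin{proof}
Let $\cK$ be the Hausdorff completion of the algebraic tensor product
$\cN\otimes\cH$ with respect to
$\la x\otimes\xi,y\otimes\eta\ra=\la\xi,\Phi(x^*y)\eta\ra$. Put
\[ \pi(x)(y\otimes\eta)=xy\otimes\eta,\qquad
\rho(b)(y\otimes\eta)=y\otimes b\eta,\qquad w\eta=\1\otimes\eta.\]
The operator $\rho(b)$ is well defined and bounded because $b$ commutes with
the entries of the positive matrices $(\Phi(y_j^*y_k))_{j,k}$. The matrix
coefficients of $\pi$ and $\rho$ with respect to elementary tensors are normal,
so both representations are normal. The unit ball of $\cN$ is strongly
separable, and hence $\cK$ is separable.
\end{proof}

Part (ii) of the next lemma is the duality of Accardi and Cecchini
(\cite{AC82}). For unitary endomorphisms of standard subspaces, the involution
$\sharp$ is discussed in \cite[\S 3.2]{CL25}.

\begin{lem}\label{lem:mor}
For objects $X$ and $Y$, the following assertions hold:
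\begin{itemize}
\item[\rm(i)] $\Mor(X,Y)$ is nonempty, convex and closed in the weak operator
topology. Products of morphisms are morphisms, and $CB_X\subseteq B_Y$ for
$C\in\Mor(X,Y)$.
\item[\rm(ii)] If $C\in\Mor(X,Y)$, then $C^\sharp\in\Mor(Y,X)$.
\item[\rm(iii)] $E_X=E_X^\sharp\in\Mor(X,X)$, and $CE_X=E_XC=E_X$ for
$C\in\Mor(X,X)$.
\item[\rm(iv)] For pointed algebras, the unitary morphisms are precisely the
unitary operators satisfying \eqref{eq:incl}.
\end{itemize}
\end{lem}

\begin{proof}
For standard subspaces, (i) and (iii) are clear. For (ii), note that
$C\sV\subseteq\sW$ implies $C^*\sW'\subseteq\sV'$. Now let $X=(\cN,\Xi)$ and
$Y=(\cM,\Omega)$.

(i) The map $x\mapsto\psi(x)\1$ is Markov. The set of Markov maps is convex,
and it is compact in the topology of pointwise weak convergence. The map
$\Phi\mapsto C_\Phi$ is affine and continuous for this topology and the weak
operator topology. The last two claims are immediate.

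(ii) With the notation of Lemma~\ref{lem:stine}, the formula
$w_1x\Xi:=\pi(x)w\Omega$ defines an isometry $w_1\colon\cH_X\to\cK$. It
satisfies $w_1x=\pi(x)w_1$, $w_1\Xi=w\Omega$ and $C_\Phi=w^*w_1$. Hence
$\Phi'(b):=w_1^*\rho(b)w_1$ defines a Markov map
$(\cM',\Omega)\to(\cN',\Xi)$, and
\[ C_\Phi^*b\Omega=w_1^*\rho(b)w\Omega=\Phi'(b)\Xi
\quad\mbox{ for }\quad b\in\cM'.\]
Thus $C_\Phi^\sharp$ belongs to the Markov map
$y\mapsto J_X\Phi'(J_YyJ_Y)J_X$.

(iii) $E_X$ belongs to the Markov map $x\mapsto\psi(x)\1$. The vector $\Xi$ is
fixed by $C$, by $C^*$ and by $J_X$.

(iv) Suppose that $u=C_\Phi$ is unitary. Then $\phi$ vanishes on the positive
operators $\Phi(x^*x)-\Phi(x)^*\Phi(x)$. As $\phi$ is faithful, they are zero,
and polarization shows that $\Phi$ is multiplicative. It follows that
$ux=\Phi(x)u$ for $x\in\cN$, which proves \eqref{eq:incl}. Conversely,
\eqref{eq:incl} implies that $u=C_\Phi$ for $\Phi(x)=uxu^*$.
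\end{proof}

\subsection{The correlation norm}
\label{subsec:2.2}

For a bounded operator $A\colon\cH_X\to\cH_Y$, we define the
{\it correlation norm} by
\[ \|A\|_c:=\sup\{|\la J_Y\eta,A\xi\ra|\colon\xi\in B_X,\ \eta\in B_Y\}
\leq\|A\|.\]
For pointed algebras we have
\begin{equation}\label{eq:corr}
\|A\|_c=\sup|\la b\Omega,Ax\Xi\ra|,
\end{equation}
where $x\in\cN$ and $b\in\cM'$ run through the hermitian contractions. From now
on, $\Mor(X,Y)$ carries the metric defined by this norm.

\begin{lem}\label{lem:norm}
The correlation norm has the following properties:
\begin{itemize}
\item[\rm(i)] $\|A^\sharp\|_c=\|A\|_c$.
\item[\rm(ii)] $\|C_1AC_2\|_c\leq\|A\|_c$ if $C_1$ and $C_2$ are morphisms. In
particular, morphisms satisfy
\begin{equation}\label{eq:lip}
\|C_1C_2-D_1D_2\|_c\leq\|C_1-D_1\|_c+\|C_2-D_2\|_c.
\end{equation}
\item[\rm(iii)] $\Mor(X,Y)$ is complete, and convergence in $\Mor(X,Y)$ implies
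weak operator convergence.
\item[\rm(iv)] For $\xi\in\cH_X$, the function $C\mapsto\|C\xi\|$ is lower
semicontinuous on $\Mor(X,Y)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) follows from $\la J_X\xi,A^\sharp\eta\ra=\la J_Y\eta,A\xi\ra$.

(ii) We have $\la J\eta,C_1AC_2\xi\ra=\la JC_1^\sharp\eta,AC_2\xi\ra$. Now
apply Lemma~\ref{lem:mor}(i),(ii).

(iii) Morphisms are contractions, and $B_X$ and $J_YB_Y$ are total. A Cauchy
sequence therefore converges weakly, and its limit is a morphism by
Lemma~\ref{lem:mor}(i). As $\|\cdot\|_c$ is weakly lower semicontinuous, the
sequence also converges in this norm.

(iv) follows from (iii), because the norm of $\cH_Y$ is weakly lower
semicontinuous.
\end{proof}

\section{Unitary morphisms}
\label{sec:3}

The main step of this section is the following proposition. It is the only
place where we use directly that an object is infinite. We prove it for pointed
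algebras in Subsection~\ref{subsec:3.1} and for standard subspaces in
Subsection~\ref{subsec:3.2}.

\begin{prop}\label{prop:key}
Let $Y$ be infinite and $\xi\in\cH_X$ be a unit vector. For every
$C\in\Mor(X,Y)$, there exists a sequence $C_k\in\Mor(X,Y)$ with
\[ \|C_k-C\|_c\to0\quad\mbox{ and }\quad\|C_k\xi\|\to1.\]
\end{prop}

\subsection{Almost multiplicative Markov maps}
\label{subsec:3.1}

We first approximate a Markov map by homomorphisms which preserve the states
only approximately. Then we repair the states with Sakai's Radon--Nikodym
Theorem (\cite{Sa65}). It asserts that, for normal positive functionals
$0\leq\psi\leq\chi$ on $\cN$, there exists $a\in\cN$ with $0\leq a\leq\1$ and
$\psi=\chi(a\,\cdot\,a)$. For matrices, a similar repair is known from the
smoothing lemma of Datta and Renner (\cite{DR09}).

\begin{proof}[Proof of Proposition~\ref{prop:key} for pointed algebras]
Let $X=(\cN,\Xi)$, $Y=(\cM,\Omega)$, $\cH=\cH_Y$ and $C=C_\Phi$. We use the
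data $(\cK,\pi,\rho,w)$ from Lemma~\ref{lem:stine}.

\medskip\noindent
{\bf Step 1.} {\it There exist normal unital $*$-homomorphisms
$\sigma_k\colon\cN\to\cM$ and numbers $\eps_k\to0$ with}
\begin{equation}\label{eq:step1}
|\la\Omega,b(\sigma_k(x)-\Phi(x))\Omega\ra|\leq2\eps_k\|b\|\,\|x\|
\quad\mbox{\it for }\quad b\in\cM',\ x\in\cN.
\end{equation}

As $\cM$ is properly infinite, it contains isometries $(s_j)_{j\in\N}$ with
$\sum_js_js_j^*=\1$. Put $e_k:=\sum_{j\leq k}s_js_j^*$. The representations of
$\cM'$ on $\cH$, on $\cH\otimes\ell^2$ and on $(\1-e_k)\cH$ are then
equivalent.

Consider the $\rho$-invariant subspace $\cK_k:=\cK\ominus we_k\cH$. It contains
$w(\1-e_k)\cH\cong\cH$. As a separable normal representation of $\cM'$, it also
embeds into $\cH\otimes\ell^2\cong\cH$. By the Schr\"oder--Bernstein Theorem,
$\cK_k$ is equivalent to $(\1-e_k)\cH$. Hence there exists a unitary operator
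$u_k\colon\cH\to\cK$ with
\[ u_ke_k=we_k\quad\mbox{ and }\quad u_kb=\rho(b)u_k
\quad\mbox{ for }\quad b\in\cM'.\]
It satisfies
\[ \|u_k\Omega-w\Omega\|\leq\eps_k:=2\|(\1-e_k)\Omega\|\to0.\]
The operators $\sigma_k(x):=u_k^*\pi(x)u_k$ commute with $\cM'$, so they lie in
$\cM$. Now \eqref{eq:step1} follows by comparing
\[ \la\Omega,b\sigma_k(x)\Omega\ra=\la u_k\Omega,\rho(b)\pi(x)u_k\Omega\ra
\quad\mbox{ with }\quad
\la\Omega,b\Phi(x)\Omega\ra=\la w\Omega,\rho(b)\pi(x)w\Omega\ra.\]

\medskip\noindent
{\bf Step 2.} {\it Construction of $C_k$.}

The states $\psi_k:=\phi\circ\sigma_k$ satisfy $\|\psi_k-\psi\|\leq2\eps_k$, by
\eqref{eq:step1} with $b=\1$. The functional
$\chi_k:=\psi+(\psi_k-\psi)_+$ dominates both $\psi$ and $\psi_k$, and
$\chi_k(\1)\leq1+\eps_k$. Sakai's Theorem provides $a_k\in\cN$ with
$0\leq a_k\leq\1$ and $\psi=\chi_k(a_k\,\cdot\,a_k)$. Then
\begin{equation}\label{eq:ak}
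\chi_k((\1-a_k)^2)\leq\chi_k(\1-a_k^2)=\chi_k(\1)-1\leq\eps_k.
\end{equation}
The functional $\psi-\psi_k(a_k\,\cdot\,a_k)$ is positive, with value
$\psi_k(\1-a_k^2)$ at $\1$. So it equals $\psi_k(\1-a_k^2)\,\omega_k$ for some
normal state $\omega_k$. The map
\[ R_k\colon\cN\to\cN,\qquad R_k(x):=a_kxa_k+\omega_k(x)(\1-a_k^2),\]
is unital and completely positive, and $\psi_k\circ R_k=\psi$. Therefore
$\Phi_k:=\sigma_k\circ R_k$ is a Markov map. We put $C_k:=C_{\Phi_k}$.

\medskip\noindent
{\bf Step 3.} $\|C_k-C\|_c\to0$.

Let $A_k:=\sigma_k(a_k)$ and $D_k:=(\1-A_k^2)^{1/2}$. Since
$\psi_k\leq\chi_k$, it follows from \eqref{eq:ak} that
$\|A_k\Omega-\Omega\|^2\leq\eps_k$ and $\|D_k\Omega\|^2\leq\eps_k$. For
contractions $b\in\cM'$ and $x\in\cN$, we have
\[ \la\Omega,b\Phi_k(x)\Omega\ra
=\la A_k\Omega,b\sigma_k(x)A_k\Omega\ra+\omega_k(x)\la D_k\Omega,bD_k\Omega\ra.\]
This differs from $\la\Omega,b\sigma_k(x)\Omega\ra$ by at most
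$2\sqrt{\eps_k}+\eps_k$. With \eqref{eq:corr} and \eqref{eq:step1}, we obtain
$\|C_k-C\|_c\leq2\sqrt{\eps_k}+3\eps_k$.

\medskip\noindent
{\bf Step 4.} $\|C_k\xi\|\to1$.

From $\psi\leq\chi_k$ and \eqref{eq:ak}, we get $a_k\Xi\to\Xi$. As $\Xi$ is
cyclic for $\cN'$, it follows that $a_k\to\1$ strongly. Hence $R_k(x)\to x$
strongly for each $x\in\cN$, and $\|R_k(x)\|\leq\|x\|$. Since $\sigma_k$ is
multiplicative and $\psi_k\to\psi$ in norm,
\[ \|C_kx\Xi\|^2=\psi_k\big(R_k(x)^*R_k(x)\big)\to\psi(x^*x)=\|x\Xi\|^2.\]
The claim follows because the $C_k$ are contractions and $\cN\Xi$ is dense.
\end{proof}

\subsection{Almost isometric morphisms of standard subspaces}
\label{subsec:3.2}

Here we store the norm lost by $C$ in a remote spectral subspace of the modular
operator, which the correlation norm hardly sees.

\begin{proof}[Proof of Proposition~\ref{prop:key} for standard subspaces]
Let $X=\sV$ and $Y=\sW$, and fix $r>1$ and $\eps>0$. Write $Q_-$, $Q$ and $Q_+$
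for the spectral projections of $\Delta_\sW$ corresponding to $(0,1/r)$,
$[1/r,r]$ and $(r,\infty)$. As $J_\sW$ commutes with $Q$ and exchanges $Q_\pm$,
the operator $Q$ is a morphism of $\sW$. For $w\in B_\sW$, we have
$\|\Delta_\sW^{1/2}w\|=\|w\|\leq1$, so that
$\|Q_-J_\sW w\|=\|Q_+w\|\leq r^{-1/2}$. This implies that
\begin{equation}\label{eq:tail}
\|\1-Q\|_c\leq2r^{-1/2}.
\end{equation}

Put $C_0:=QC$, $D:=(\1-C_0^*C_0)^{1/2}$ and $\zeta_0:=D^2\xi/\|D\xi\|$, where
$\zeta_0:=0$ if $D\xi=0$. Then $|\la\zeta_0,\eta\ra|\leq\|D\eta\|$ for all
$\eta\in\cH_\sV$, with equality for $\eta=\xi$. Choose
$\zeta\in\cD(S_\sV^*)$ with $\|\zeta-\zeta_0\|\leq\eps$. Since
$\Delta_\sW^{-1}=J_\sW\Delta_\sW J_\sW$ is unbounded, there exists a unit
vector $e\in Q_-\cH_\sW$ with $\|S_\sV^*\zeta\|\,\|S_\sW e\|\leq\eps$.

As $e$ is orthogonal to the range of $C_0$, the operator
\[ A\eta:=C_0\eta+\la\zeta_0,\eta\ra e\]
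is a contraction with $\|A\xi\|=1$. We compare it with $C_0+G$, where
\[ G\eta:=\la\zeta,\eta\ra e+\la S_\sV^*\zeta,\eta\ra S_\sW e.\]
By our choices, $\|C_0+G-A\|\leq2\eps$. For $v\in\sV$ and
$\lambda:=\la\zeta,v\ra$, we have $\la S_\sV^*\zeta,v\ra=\overline\lambda$, and
thus $Gv=(\1+S_\sW)(\lambda e)\in\sW$. Therefore
\[ C_1:=(1+2\eps)^{-1}(C_0+G)\in\Mor(\sV,\sW)
\quad\mbox{ and }\quad\|C_1\xi\|\geq\frac{1-2\eps}{1+2\eps}.\]
Finally, $S_\sW e\in Q_+\cH_\sW$ implies $QG=0$, so that
$\|Q(C_1-C)\|\leq2\eps$. With \eqref{eq:tail} and Lemma~\ref{lem:norm}(ii), we
arrive at $\|C_1-C\|_c\leq2\eps+4r^{-1/2}$. Now let $\eps\to0$ and
$r\to\infty$.
\end{proof}

\subsection{The Density Theorem}

\begin{thm}\label{thm:dense}{\rm(Density Theorem)}
If $X$ and $Y$ are infinite, then the unitary morphisms form a dense
$G_\delta$-subset of $\Mor(X,Y)$.
\end{thm}

\begin{proof}
Let $(\xi_j)_{j\in\N}$ be dense in the unit sphere of $\cH_X$. The sets
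\[ \{C\in\Mor(X,Y)\colon\|C\xi_j\|>1-1/n\},\qquad j,n\in\N,\]
are open by Lemma~\ref{lem:norm}(iv) and dense by Proposition~\ref{prop:key}.
Their intersection is the set of isometric morphisms. By Baire's Theorem, it is
a dense $G_\delta$.

The same holds in $\Mor(Y,X)$, because $X$ is infinite. Further, $\sharp$ is an
isometric bijection between the two spaces. Hence the morphisms $C$ for which
both $C$ and $C^\sharp$ are isometries form a dense $G_\delta$. These are the
unitary morphisms.
\end{proof}

\begin{thm}\label{thm:incl}{\rm(Inclusion Theorem)}
\begin{itemize}
\item[\rm(i)] If $\sV$ and $\sW$ are standard subspaces with unbounded modular
operators, then $u\sV\subseteq\sW$ for some unitary operator $u$.
\item[\rm(ii)] For pointed algebras $(\cN,\Xi)$ and $(\cM,\Omega)$, a unitary
operator satisfying \eqref{eq:incl} exists if and only if there is an
isomorphism between the maximal finite direct summands of $\cN$ and $\cM$ which
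matches the restrictions of $\psi$ and $\phi$. In particular, it exists whenever
both algebras are properly infinite.
\end{itemize}
\end{thm}

\begin{proof}
Assertion (i) and the properly infinite case of (ii) follow from
Theorem~\ref{thm:dense} and Lemma~\ref{lem:mor}(i),(iv). The condition in (ii)
is necessary by Lemma~\ref{lem:finite}.

Suppose that the condition holds. The given isomorphism is implemented by a
unitary operator that matches the finite components of $\Xi$ and $\Omega$. The
properly infinite components of these vectors have the same norm. If it is not
zero, we normalize them and apply the properly infinite case. The direct sum of
the two unitaries satisfies \eqref{eq:incl}.
\end{proof}

\section{One-parameter semigroups}
\label{sec:4}

In this section we prove the analog of the Density Theorem for one-parameter
semigroups and derive the existence of half-sided translations.

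\subsection{Generic semigroups are unitary}

For an object $X$, we write $E:=E_X$. Let $\cS(X)$ be the set of all semigroups
$T=(T_t)_{t\geq0}$ in $\Mor(X,X)$ with
\[ T_0=\1\quad\mbox{ and }\quad\lim_{t\to0}\|T_t-\1\|_c=0.\]
They are strongly continuous, because weak convergence of contractions to $\1$
implies strong convergence. We use the metric
\[ d(T,T'):=\sup_{0\leq t\leq1}\|T_t-T_t'\|_c.\]
By Lemma~\ref{lem:norm}(ii), we have
\begin{equation}\label{eq:sg}
\|T_t-T_s\|_c\leq\|T_{|t-s|}-\1\|_c\quad\mbox{ and }\quad
\|T_t-T_t'\|_c\leq(t+1)\,d(T,T').
\end{equation}
Together with \eqref{eq:lip} and Lemma~\ref{lem:norm}(iii), this shows that
$\cS(X)$ is complete. The map $T\mapsto T^\sharp:=(T_t^\sharp)_{t\geq0}$ is an
isometric involution of $\cS(X)$. Its fixed point set $\cS^\sharp(X)$ is closed,
hence also complete. Both spaces contain the constant semigroup.

For $m\in\N$ and $C\in\Mor(X,X)$, we consider the semigroup
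\begin{equation}\label{eq:poisson}
\Pi^m_t(C):=e^{tm(C-\1)}=\sum_{j=0}^\infty p_j(tm)\,C^j,
\quad\mbox{ where }\quad p_j(\lambda):=e^{-\lambda}\frac{\lambda^j}{j!}.
\end{equation}
It is norm continuous, and it consists of morphisms by
Lemma~\ref{lem:mor}(i). So $\Pi^m(C)\in\cS(X)$, and it lies in $\cS^\sharp(X)$
if $C^\sharp=C$. From \eqref{eq:lip}, we get
$\|C^j-D^j\|_c\leq j\|C-D\|_c$, and therefore
\begin{equation}\label{eq:poislip}
d(\Pi^m(C),\Pi^m(D))\leq m\|C-D\|_c.
\end{equation}

\begin{lem}\label{lem:sgdense}
Let $X$ be infinite, $\xi\in\cH_X$ be a unit vector and $\eps>0$. Then the set
of all $T$ with $\|T_1\xi\|>1-\eps$ is open and dense in $\cS(X)$. The same is
true in $\cS^\sharp(X)$.
\end{lem}

\begin{proof}
Openness follows from Lemma~\ref{lem:norm}(iv). To prove density, fix
$T\in\cS(X)$.

With respect to the weights $p_j(tm)$, the variable $j/m$ has mean $t$ and
variance $t/m$. Since $\Pi^m_t(T_{1/m})=\sum_jp_j(tm)T_{j/m}$, Chebyshev's
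inequality and \eqref{eq:sg} yield
\[ d(\Pi^m(T_{1/m}),T)\leq\sup_{s\leq h}\|T_s-\1\|_c+\frac{2}{mh^2}
\quad\mbox{ for every }\quad h>0.\]
Hence $\Pi^m(T_{1/m})\to T$ for $m\to\infty$. With respect to the weights
$p_j(m)p_l(m)$, the variable $(j-l)/m$ has mean $0$ and variance $2/m$. So we
also have
\[ c_m:=\sum_{j,l}p_j(m)p_l(m)\Re\la\xi,T_{|j-l|/m}\xi\ra\to1.\]

Now fix $m$. By Theorem~\ref{thm:dense}, there exist unitary morphisms $v_k$
converging to $T_{1/(2m)}$. We put $u_k:=v_k^\sharp v_k$ if
$T\in\cS^\sharp(X)$, and $u_k:=v_k^2$ otherwise. These are unitary morphisms,
and in the first case $u_k^\sharp=u_k$. By \eqref{eq:lip}, we have
$u_k^j\to T_{j/m}$ for every $j$. Therefore \eqref{eq:poislip} shows that
$\Pi^m(u_k)\to\Pi^m(T_{1/m})$ for $k\to\infty$. As $u_k$ is unitary, dominated
convergence gives
\[ \|\Pi^m_1(u_k)\xi\|^2
=\sum_{j,l}p_j(m)p_l(m)\Re\la\xi,u_k^{|j-l|}\xi\ra\to c_m.\]
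Choosing first $m$ and then $k$ large, we obtain semigroups $\Pi^m(u_k)$
arbitrarily close to $T$ that satisfy the required inequality. They lie in
$\cS^\sharp(X)$ if $T$ does.
\end{proof}

\begin{thm}\label{thm:generic}
Let $X$ be infinite. Then the semigroups $T$ that consist of unitary operators
and satisfy
\begin{equation}\label{eq:mix}
\lim_{t\to\infty}\|T_t-E\|_c=0
\end{equation}
form a dense $G_\delta$-subset of $\cS(X)$. Those among them with $T^\sharp=T$
form a dense $G_\delta$-subset of $\cS^\sharp(X)$.
\end{thm}

\begin{proof}
We argue in either of the two complete metric spaces. By
Lemma~\ref{lem:sgdense} and Baire's Theorem, the semigroups for which $T_1$ is
an isometry form a dense $G_\delta$. Applying $\sharp$, we see that the same is
true for those for which $T_1$ is unitary. If $T_1$ is unitary, then the
relations $T_1=T_tT_{1-t}=T_{1-t}T_t$ show that the contractions $T_t$,
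$t\leq1$, are isometric and surjective. Hence all $T_t$ are unitary.

By Lemma~\ref{lem:mor}(iii), we have $T_{t+s}-E=(T_t-E)T_s$, so that
$\|T_t-E\|_c$ is non-increasing in $t$. Thus \eqref{eq:mix} holds if and only
if $T$ belongs to all the sets
\[ O_n:=\{T\colon(\exists t>0)\ \|T_t-E\|_c<1/n\},\qquad n\in\N.\]
They are open by \eqref{eq:sg}. For $\delta>0$, the formula
\[ T^\delta_t:=e^{-\delta t}T_t+(1-e^{-\delta t})E\]
defines an element of $\cS(X)$, which is fixed by $\sharp$ if $T$ is. It
satisfies $d(T^\delta,T)\leq2\delta$ and
$\|T_t^\delta-E\|_c\leq2e^{-\delta t}$. So each $O_n$ is dense, and Baire's
Theorem completes the proof.
\end{proof}

\subsection{The Translation Theorems}

A unitary semigroup $T\in\cS(X)$ extends by $U_t:=T_t$ and $U_{-t}:=T_t^*$,
$t\geq0$, to a strongly continuous group. In view of Lemma~\ref{lem:mor}(iv),
this group is a half-sided translation of $X$. It is symmetric if and only if
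$T^\sharp=T$.

\begin{thm}\label{thm:transM}{\rm(Translation Theorem for von Neumann algebras)}
Let $(\cM,\Omega)$ be a pointed algebra with $\cM\neq\C\1$.
\begin{itemize}
\item[\rm(i)] If $\cM$ is properly infinite, then it has a symmetric outgoing
half-sided translation $U$ for which $\alpha_t(x):=U_txU_{-t}$ satisfies
\begin{equation}\label{eq:absorb}
\lim_{t\to\infty}\|f\circ\alpha_t-f(\1)\phi\|=0
\quad\mbox{ for every }\quad f\in\cM_*.
\end{equation}
\item[\rm(ii)] An outgoing half-sided translation exists if and only if $\cM$
is properly infinite.
\item[\rm(iii)] A proper half-sided translation exists if and only if $\cM$ is
not finite, and then it can be chosen symmetric.
\end{itemize}
\end{thm}

\begin{proof}
(i) Theorem~\ref{thm:generic} provides a symmetric half-sided translation with
\eqref{eq:mix}. We show that \eqref{eq:mix} alone implies the other properties.

Let $f=\la b\Omega,\cdot\,\Omega\ra$, where $b\in\cM'$ is a hermitian
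contraction. Then
\[ (f\circ\alpha_t-f(\1)\phi)(x)=\la b\Omega,(U_t-E)x\Omega\ra,\]
so the norm of this functional is at most $2\|U_t-E\|_c$. These functionals $f$
separate the points of $\cM$, hence span a dense subspace of $\cM_*$. This
proves \eqref{eq:absorb}.

Suppose that $y=\alpha_t(x_t)$ with $x_t\in\cM$ for all $t>0$. Then
$\|x_t\|=\|y\|$ and $\phi(x_t)=\phi(y)$. So \eqref{eq:absorb} implies
$f(y)=f(\1)\phi(y)$ for all $f\in\cM_*$, i.e., $y\in\C\1$. The translation
$U_t^\sharp=JU_{-t}J$ also satisfies \eqref{eq:mix}. Applying the same argument
to it and conjugating with $J$, we get $\bigcap_{t>0}U_{-t}\cM'U_t=\C\1$.
Passing to commutants, we see that the algebras $U_{-t}\cM U_t$ generate
$B(\cH)$.

(ii) One direction is (i). For the other, let $z$ be the maximal finite central
projection of $\cM$. By Lemma~\ref{lem:finite}, every half-sided translation
satisfies $\cM z\subseteq U_t\cM U_{-t}$ for all $t>0$. If it is outgoing, then
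$\cM z\subseteq\C\1$, and this forces $z=0$ because $\cM\neq\C\1$.

(iii) If $\cM$ is finite, then no translation is proper, by
Lemma~\ref{lem:finite}. Otherwise we apply (i) to $\cM(\1-z)$ and the
normalization of $(\1-z)\Omega$, and we let $U$ act trivially on $z\cH$. If
$\alpha_t(\cM)=\cM$ held for one $t>0$, it would hold for all $t$. This is
impossible because $U$ is outgoing on $(\1-z)\cH$.
\end{proof}

\begin{thm}\label{thm:transV}{\rm(Translation Theorem for standard subspaces)}
For a standard subspace $\sV$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\Delta_\sV$ is unbounded.
\item[\rm(b)] $\sV$ has a symmetric outgoing half-sided translation, i.e., it
lies on an outgoing monotone geodesic.
\item[\rm(c)] $\sV$ has a proper half-sided translation.
\end{itemize}
\end{thm}

\begin{proof}
(a) $\Rightarrow$ (b): By Theorem~\ref{thm:generic}, there exists a symmetric
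half-sided translation with $\|U_t\|_c\to0$ for $t\to\infty$. If
$w\in\bigcap_tU_t\sV$ and $v\in B_\sV$, then
$|\la J_\sV v,w\ra|\leq\|U_t\|_c\|w\|$ for all $t>0$, so that $w=0$. Applying
$J_\sV$, we obtain $\bigcap_tU_{-t}\sV'=\{0\}$. Passing to symplectic
complements, we see that $\bigcup_tU_{-t}\sV$ is dense.

(b) $\Rightarrow$ (c): If $U_t\sV=\sV$ holds for one $t>0$, then it holds for
all $t$, and $U$ is not outgoing.

(c) $\Rightarrow$ (a): If $\Delta_\sV$ is bounded, then $S_{U_t\sV}$ is
everywhere defined. For $t\geq0$ it is extended by $S_\sV$, so the two
operators coincide and $U_t\sV=\sV$.
\end{proof}

For a pointed algebra, the strongly continuous semigroups of morphisms
correspond to the quantum Markov semigroups on $\cM$ that preserve $\phi$. The
condition $T^\sharp=T$ is their KMS-symmetry.

\begin{cor}\label{cor:approx}
Let $X$ be infinite and $(T_t)_{t\geq0}$ be any strongly continuous semigroup
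in $\Mor(X,X)$ with $T_0=\1$. Then there exist outgoing half-sided translations
$U^{(m)}$ of $X$ such that
\[ \la\eta,U^{(m)}_t\xi\ra\to\la\eta,T_t\xi\ra
\quad\mbox{ for }\quad\xi,\eta\in\cH_X,\]
locally uniformly in $t\geq0$. If $T^\sharp=T$, then the $U^{(m)}$ can be
chosen symmetric.
\end{cor}

\begin{proof}
The semigroups $\Pi^m(T_{1/m})$ belong to $\cS(X)$, and to $\cS^\sharp(X)$ if
$T^\sharp=T$. By \eqref{eq:poisson} and Chebyshev's inequality, they converge
to $T$ strongly and locally uniformly in $t$. Use Theorem~\ref{thm:generic} to
choose unitary semigroups $U^{(m)}$ with \eqref{eq:mix} and
$d(U^{(m)},\Pi^m(T_{1/m}))<1/m$, symmetric if $T$ is. The convergence follows
from \eqref{eq:sg}, first for $\xi\in B_X$ and $\eta\in J_XB_X$, and then for
all vectors.

The $U^{(m)}$ are outgoing. For pointed algebras this was derived from
\eqref{eq:mix} in the proof of Theorem~\ref{thm:transM}. For standard
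subspaces, apply the first argument in the proof of Theorem~\ref{thm:transV} to
$U^{(m)}$ and to $(U^{(m)})^\sharp$.
\end{proof}

\begin{rem}
The translations from Theorem~\ref{thm:generic} never have a positive
generator, even if $\cM$ is of type III$_1$. The operators $\Delta^{is}$ are
morphisms, so \eqref{eq:borchers} would make $\|U_t-\1\|_c$ independent of
$t>0$. For an element of $\cS(X)$, this means that $U$ is trivial. On the other
hand, \eqref{eq:mix} implies that the fixed space of $U$ is $\C\Omega$. So our
translations satisfy all hypotheses of the type III$_1$ theorem quoted in the
introduction, except for positivity.
\end{rem}

\subsection{Examples}

\begin{ex} (Type I factors)
Let $\lambda_j>0$, $j\in\N$, with $\sum_j\lambda_j=1$. We consider
\[ \cN=B(\ell^2)\otimes\1\quad\mbox{ and }\quad
\Xi=\sum_j\sqrt{\lambda_j}\,\delta_j\otimes\delta_j.\]
Theorem~\ref{thm:transM} yields a pure $E_0$-semigroup on $B(\ell^2)$ whose
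absorbing state is faithful and has the eigenvalues $\lambda_j$. Moreover,
$\Xi$ remains cyclic for all its ranges.

By the Inclusion Theorem, every properly infinite pointed algebra
$(\cM,\Omega)$ contains a type I factor for which $\Omega$ is cyclic and
separating with Schmidt coefficients $\sqrt{\lambda_j}$. It is also contained
in such a factor. This applies, for instance, to the type III local algebras of
a quantum field theory and the vacuum vector.
\end{ex}

\begin{ex} (Pure decay)
For an infinite object $X$, the semigroup
\[ T_t=e^{-t}\1+(1-e^{-t})E\]
lies in $\cS^\sharp(X)$. On a pointed algebra it describes the exponential
relaxation of every observable $x$ to $\phi(x)\1$. Given $\eps>0$, choose $t_0$
with $\|T_{t_0}-E\|_c<\eps$. By Theorem~\ref{thm:generic} and \eqref{eq:sg},
there exists a symmetric outgoing half-sided translation with
$\|U_t-T_t\|_c<\eps$ for $0\leq t\leq t_0$. The distances of $U_t$ and $T_t$
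from $E$ do not increase, and therefore
\[ \sup_{t\geq0}\|U_t-T_t\|_c\leq3\eps.\]
So a reversible dynamics on the same Hilbert space reproduces all correlations
between $\cM$ and $\cM'$ of this irreversible one, up to a small error and
uniformly for all times.
\end{ex}

\begin{ex} (Discrete modular spectrum)
On $\cH=\ell^2(\mathbb Z\setminus\{0\})$, the operators
\[ (\Delta f)(n)=e^nf(n)\quad\mbox{ and }\quad(Jf)(n)=\overline{f(-n)}\]
are the modular objects of a standard subspace $\sV$. By \eqref{eq:borchers},
it has no non-trivial half-sided translation with positive generator.
Nevertheless, Theorem~\ref{thm:transV} provides an outgoing monotone geodesic
$U_t\sV$. Along it, the modular operators $U_t\Delta U_{-t}$ increase in the
sense of forms, although they all have the same simple eigenvalues.
\end{ex}

\section{Perspectives}
\label{sec:5}

The category argument decides existence, but it gives little information on the
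position of $U_t\cM U_{-t}$ in $\cM$. The relative commutant is of particular
interest for Quantum Field Theory, where it describes the observables localized
in a bounded interval.

\begin{prob}
Let $\cM$ be a factor of type III. Determine the relative commutants
$(U_t\cM U_{-t})'\cap\cM$ for a generic element of $\cS^\sharp(\cM,\Omega)$.
Does every $(\cM,\Omega)$ have a half-sided translation for which $\Omega$ is
cyclic for all these algebras with $t>0$?
\end{prob}

Wedge algebras are compressed by a whole cone of translations. Our proof does
not extend to this situation, because the Density Theorem does not produce
commuting unitaries from commuting morphisms.

\begin{prob}
Which pointed algebras admit a unitary representation $U$ of $\R^2$ that fixes
$\Omega$ and for which the algebras $U_x\cM U_{-x}$ decrease strictly with
respect to the order defined by the cone $[0,\infty)^2$? Is this possible for
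every properly infinite pointed algebra?
\end{prob}

\appendix

\section{Finite summands}

The following lemma accounts for the only obstruction in
Theorems~\ref{thm:incl}(ii) and \ref{thm:transM}. The case of a finite algebra
goes back to Kadison (\cite{Ka63}).

\begin{lem}\label{lem:finite}
Let $\cN\subseteq\cM$ be von Neumann algebras with a common cyclic and
separating vector $\Omega$. Then they have the same maximal finite central
projection $z$, and $\cN z=\cM z$.
\end{lem}

\begin{proof}
We use that any two faithful normal representations with a cyclic and
separating vector are unitarily equivalent.

First let $\cM$ be finite. Then $\cH$ contains a cyclic and separating trace
vector $\Omega_\tau$ for $\cM$. Let $e\in\cN'$ be the projection onto
$\overline{\cN\Omega_\tau}$. The representations of $\cN$ on $e\cH$ and on
$\cH$ are equivalent, so that $e\sim\1$ in $\cN'$. This algebra is
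anti-isomorphic to $\cN$, hence finite, and thus $e=\1$. The trace preserving
conditional expectation $\cM\to\cN$ is implemented by $e$. So it is the
identity, and $\cN=\cM$.

In general, let $z$ and $z_1$ be the maximal finite central projections of
$\cM$ and $\cN$. Then $z\in\cM'\subseteq\cN'$, and $z\Omega$ is cyclic and
separating for $\cN z\subseteq\cM z$ on $z\cH$. The first case yields
$\cN z=\cM z$. If $c$ is the central support of $z$ in $\cN'$, then
$\cN c\cong\cN z$ is finite, so that $z\leq c\leq z_1$. The projections $z$ and
$z_1$ are also the maximal finite central projections of $\cM'$ and $\cN'$.
Applying the same argument to $\cM'\subseteq\cN'$, we get $z_1\leq z$.
\end{proof}

\end{document}
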